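\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\e}{\varepsilon}
\newcommand{\tn}{\theta_{\rm null}}
\newcommand{\dk}{(\partial^k\theta)_{\rm null}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\codim}{\operatorname{codim}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[High multiplicity points and shortest vectors]{Points of high
multiplicity on the theta divisor via shortest vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grushevsky and Salvati Manni showed that the products of $k$ elliptic curves
with an abelian variety having a vanishing theta-null form an irreducible
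component of the locus $\dk$. We give a short proof from the leading terms of
the theta series at one cusp. There the defining equations yield binomial
relations, which force the period matrix to be block diagonal.
\end{abstract}

\maketitle

\section{Introduction}
We write $\A_g$ for the moduli space of principally polarized abelian varieties
(ppavs) $(X,\Theta)$ of dimension $g$ over $\C$, and always take $\Theta$
symmetric. The multiplicities of $\Theta$ at the two-torsion points define the
subvarieties
$$
 \dk:=\{(X,\Theta)\in\A_g\mid \mult_x\Theta\in\{k+2,k+4,\dots\}
 \text{ for some }x\in X[2]\}.
$$
For $k=0$ this is the theta-null divisor $\tn^{(g)}$. Multiplicities add up on
a product, so for $1\le k\le g-2$ the locus $\dk$ contains
$$
 W:=\tn^{(g-k)}\times\underbrace{\A_1\times\dots\times\A_1}_{k}.
$$
Grushevsky and Salvati Manni \cite[Theorem 6]{loci} proved that $W$ is an
irreducible component of $\dk$.

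Their proof uses the heat equation to write down the Jacobian matrix of the
equations of $\dk$ along $W$. It has three families of non-zero columns, which
must be shown to be independent. For this one needs to know that the singular
two-torsion point of a general ppav in $\tn^{(g-k)}$ is an ordinary double
point. That is a theorem in its own right, proved in \cite{two} by means of the
partial toroidal compactification and the Gauss map; see also \cite{deb} and
its erratum. The case $k=1$ was later reproved in \cite[Theorem 5]{diag} by
expanding theta functions near the diagonal period matrices.

\smallskip
In this note we prove the theorem, for all $g$ and $k$, directly from the theta
series. We do not use the heat equation, the Jacobian matrix, or the theorem on
ordinary double points. Besides textbook facts, the only input is Freitag's
theorem that the divisor of a theta constant is irreducible, which is also the
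reason why $W$ is irreducible.

The method is to choose a cusp at which the leading terms of the series are
indexed by the vertices of the product of a cross-polytope and a $k$-dimensional
cube. Vanishing to order $k+2$ means that the coefficients of the series
annihilate all polynomials of degree at most $k+1$. For each edge in a direction
of the cube, one such polynomial vanishes at all vertices except the two ends of
that edge. The resulting two-term equations are solved on sight.

Bounding the dimension of such loci by degeneration is an idea of Mumford
\cite{mu}, developed in \cite{cvdg}, \cite[Section 5]{loci} and \cite{gh}. It is
well known that a totally degenerate theta function is a sum over the vertices
of a Delaunay cell \cite{an}, and that the cross-polytope is such a cell for
the checkerboard lattice \cite[Chapter 4]{cs}. We need no results from these
works. What we add is the choice of the cell and the interpolation argument
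on~it.

\section{Notations}
Let $\HH_g$ be the Siegel upper half-space, and let
$\A_g(2)=\HH_g/\Gamma_g(2)$ be the level two cover of $\A_g$. For a symmetric
matrix $a$ and a vector $n$ we put $a[n]:={}^tnan$. The theta function with
characteristic $m=[\e,\delta]$, where $\e,\delta\in\{0,1\}^g$, is
$$
 \theta_m(\tau,z)=\sum_{r\in\Z^g+\e/2}
 \exp\pi i\left(\tau[r]+2\,{}^trz+{}^tr\delta\right).
$$
Its order of vanishing at $z=0$ will be denoted $\ord_m(\tau)$. This is the
multiplicity of the theta divisor at $(\tau\e+\delta)/2$, and it has the parity
of $m$, that is, of ${}^t\e\delta$. We use the following known facts; for the
first two see \cite[Chapter V]{ig}.

\begin{enumerate}
\item[(a)] Theta functions of block diagonal matrices factor, so that
$$
 \ord_{m_1\oplus m_2}(\tau_1\oplus\tau_2)
 =\ord_{m_1}(\tau_1)+\ord_{m_2}(\tau_2).
$$
In genus one the order is $1$ for the odd characteristic $o=[1,1]$, and $0$ for
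the three even ones.

\item[(b)] The group $\Sp(2g,\Z)$ acts on characteristics, with $\Gamma_g(2)$
acting trivially, and $\ord_{\sigma m}(\sigma\tau)=\ord_m(\tau)$. The action is
transitive on ordered pairs of distinct characteristics of prescribed parities.

\item[(c)] For $h\ge2$ and an even characteristic $\mu$ of genus $h$, the
divisor $D_\mu:=\{\theta_\mu(\tau,0)=0\}\subset\A_h(2)$ is irreducible. For
$h\ge3$ this is due to Freitag \cite[p.~88]{fr}. For $h=2$ the $D_\mu$ are the
ten components of the locus of products of elliptic curves.
\end{enumerate}

From now on we fix $1\le k\le g-2$ and put $h:=g-k\ge2$. The preimage of $\dk$
in $\A_g(2)$ is the union of the subvarieties
$$
 Z_{m'}:=\{\tau\in\A_g(2)\mid\ord_{m'}(\tau)\ge k+2\}
$$
over all $m'$ of the same parity as $k$. Writing $e_1,\dots,e_h$ for the standard
basis of $\Z^h$, we fix the characteristics
$$
 \mu:=[e_1,0]\ \text{ in genus }h,\qquad
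 m=[\e,\delta]:=\mu\oplus o\oplus\dots\oplus o\ \text{ in genus }g.
$$
Let $\widetilde W\subset\A_g(2)$ be the image of $D_\mu\times\A_1(2)^k$ under the
product map, which is finite. It is an irreducible subvariety of dimension
$$
 d:=\frac{h(h+1)}2+k-1,
$$
it maps onto $W$, and by (a) it is contained in $Z_m$. Finally, we call a
$g\times g$ matrix \emph{split} if it is block diagonal with blocks of sizes
$h,1,\dots,1$. The split symmetric matrices form a vector space of dimension
$d+1$.

\section{Equations for $Z_m$ near a cusp}
We change the summation variable of $\theta_m$ to $n=Br$, where $B$ is the split
matrix defined by
$$
 Br=(2r_1-r_2-\dots-r_h,\ r_2,\dots,r_h,\ 2r_{h+1},\dots,2r_g).
$$
As $r$ runs through $\Z^g+\e/2$, the vector $n$ runs through
$$
 \Lambda:=\{n\in\Z^g\mid n_1+\dots+n_h,\ n_{h+1},\ \dots,\ n_g
 \text{ are all odd}\}.
$$
The shortest vectors of $\Lambda$ have $|n|^2=k+1$ and form the set
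$$
 P:=\{\pm e_1,\dots,\pm e_h\}\times\{\pm1\}^k .
$$

Since $h\ge2$, there is a complex diagonal $g\times g$ matrix $a^0$ with
$\sum_{s=1}^h e^{a^0_{ss}}=0$. Let $U$ be a bounded open neighborhood of $a^0$ in
the space of complex symmetric matrices, on which all off-diagonal entries have
absolute value less than $1/g$. For small $q>0$ the affine map
$$
 a\longmapsto\tau(q,a):=\frac1{\pi i}\,{}^tB\,\bigl(a+(\log q)1_g\bigr)B
$$
identifies $U$ with an open subset of $\HH_g$, and
\begin{equation}\label{series}
 \theta_m\Bigl(\tau(q,a),\frac{{}^tBz}{2\pi i}\Bigr)
 =i^k\sum_{n\in\Lambda}\chi(n)\,q^{|n|^2}e^{a[n]+{}^tnz},
\end{equation}
where $\chi(n):=\prod_{j>h}(-1)^{(n_j-1)/2}$. On $P$ we have
$\chi(n)=n_{h+1}\cdots n_g$.

Taking $z$-derivatives at $z=0$, we see that $\tau(q,a)$ represents a point of
$Z_m$ if and only if
\begin{equation}\label{eqs}
 \sum_{n\in\Lambda}p(n)\,\chi(n)\,q^{|n|^2-k-1}e^{a[n]}=0
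 \qquad\text{whenever }\deg p\le k+1,
\end{equation}
where $p$ ranges over $\C[x_1,\dots,x_g]$. These series are holomorphic on
$\Delta\times U$ for a small disc $\Delta\subset\C$ around $q=0$. They define an
analytic set $Y\subset\Delta\times U$, whose fiber over $q$ we call $Y_q$.
At $q=0$ only the terms with $n\in P$ survive.

\begin{prop}\label{limit}
Every $a\in Y_0$ is split and satisfies $\sum_{s=1}^h e^{a_{ss}}=0$. In
particular $\dim Y_0\le d$.
\end{prop}
\begin{proof}
Fix $j>h$. Given $n\in P$, let $s\le h$ be the index with $n_s\ne0$, and let
$n'\in P$ be obtained from $n$ by changing the sign of $n_j$. The polynomial
$$
 p(x)=x_s(x_s+n_s)\prod_{l>h,\ l\ne j}(x_l+n_l)
$$
has degree $k+1$. It takes the same non-zero value at $n$ and $n'$, and vanishes
on the rest of $P$. As $\chi(n')=-\chi(n)$, equation \eqref{eqs} at $q=0$ reads
$$
 e^{a[n]}=e^{a[n']}.
$$
The difference $a[n]-a[n']=4n_j\sum_{l\ne j}a_{jl}n_l$ has absolute value less
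than $4<2\pi$, so it is zero. Thus the linear form $\sum_{l\ne j}a_{jl}x_l$
vanishes on $P$. Since $P$ spans $\C^g$, we get $a_{jl}=0$ for all $l\ne j$.
Hence $a$ is split.

For $p(x)=x_{h+1}\cdots x_g$, equation \eqref{eqs} now gives
\[
 0=\sum_{n\in P}e^{a[n]}
 =2^{k+1}\Bigl(\prod_{j>h}e^{a_{jj}}\Bigr)\sum_{s=1}^h e^{a_{ss}}.\qedhere
\]
\end{proof}

\begin{prop}\label{point}
There is a point of $\widetilde W$ at which $Z_m$ has local dimension at
most~$d$.
\end{prop}
\begin{proof}
If $a$ is diagonal, then $\tau(q,a)$ is split, and its first block $\tau'$
satisfies
$$
 q^{-1}\theta_\mu(\tau',0)
 =\sum_{\substack{n\in\Z^h\\ n_1+\dots+n_h\text{ odd}}}
 q^{|n|^2-1}e^{\sum_s a_{ss}n_s^2}.
$$
The right side is holomorphic near $(0,a^0)$, and equals
$2\sum_{s=1}^h e^{a_{ss}}$ at $q=0$. By the implicit function theorem in the
variable $a_{11}$, it vanishes along a holomorphic family of diagonal matrices
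$a(q)$ with $a(0)=a^0$.

For small $q>0$ the matrix $\tau(q,a(q))$ therefore represents a point of
$\widetilde W\subset Z_m$. So $a(q)\in Y_q$, and in the limit $a^0\in Y_0$. The
local dimension of the fibers of the holomorphic map $Y\to\Delta$ is upper
semicontinuous on $Y$. Thus for small $q>0$ Proposition \ref{limit} gives
\[
 \dim_{\tau(q,a(q))}Z_m=\dim_{a(q)}Y_q\le\dim_{a^0}Y_0\le d.\qedhere
\]
\end{proof}

\section{The product component of $\dk$}

\begin{thm}[Grushevsky--Salvati Manni]\label{main}
Let $1\le k\le g-2$. Then $W=\tn^{(g-k)}\times\A_1\times\dots\times\A_1$ is an
irreducible component of $\dk$. Consequently
$$
 \codim\dk\le\codim W=gk+1-\frac{k^2+k}2 .
$$
\end{thm}
\begin{proof}
We first check that $\widetilde W\not\subset Z_{m'}$ for $m'\ne m$. Write
$m'=\nu\oplus\nu_1\oplus\dots\oplus\nu_k$, with $\nu$ of genus $h$. By (a), a
diagonal matrix in $\HH_h$ has characteristics of each of the orders $0,1,2$. By
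(b) there is then a $\tau'\in\HH_h$ with $\ord_\mu(\tau')=2$ and, in case
$\nu\ne\mu$, with $\ord_\nu(\tau')\le1$. In case $\nu=\mu$, some $\nu_j$ is even.
Either way, any split period matrix with first block $\tau'$ represents a point
of $\widetilde W$ where $\ord_{m'}\le k+1$.

Now let $V\supset\widetilde W$ be an irreducible component of the preimage of
$\dk$ in $\A_g(2)$. It lies in some $Z_{m'}$, and we have just seen that
$m'=m$. Since $V$ passes through the point given by Proposition \ref{point}, we
have $\dim V\le d$, and so $V=\widetilde W$. The map $\A_g(2)\to\A_g$ is the
quotient by a finite group, so the image $W$ of this component is a component of
$\dk$. Its codimension is
\[
 \frac{g(g+1)}2-d=hk+\frac{k(k-1)}2+1=gk+1-\frac{k^2+k}2.\qedhere
\]
\end{proof}

\begin{rem}
The computation in \cite{loci} also shows that $Z_m$, with the scheme structure
given by its equations, is smooth at a general point of $\widetilde W$. This can
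be seen here as well. The differentials at $a^0$ of the binomials in Proposition
\ref{limit} span all $da_{jl}$ with $j>h$ and $l\ne j$, and the differential of
the last equation in that proof involves $da_{11}$. So the equations \eqref{eqs}
have rank at least $\codim W$ in the variables $a$ at $(0,a^0)$, hence also at
$(q,a(q))$ for small $q$.
\end{rem}

\begin{rem}
The theorem on ordinary double points from \cite{two}, which we did not use,
follows from the same family. Along $a(q)$, and in the coordinates $z$ of
\eqref{series}, the function $q^{-1}\theta_\mu$ tends to
$2\sum_{s=1}^h e^{a^0_{ss}}\cosh z_s$. The Hessian of this limit at $z=0$ is
diagonal and invertible. Thus $\theta_\mu$ has an ordinary double point at $z=0$
for small $q>0$, and by (c) also at a general point of $D_\mu$.
\end{rem}

\end{document}
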